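\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Q}{\mathsf{Q}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of the separation of time scales]{A short proof of the separation of time scales in weakly interacting diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adams, Engel and Gvalani showed that Brownian particles with a bounded attractive pair potential form a metastable droplet at large inverse temperature $\beta$. The droplet has width of order $\beta^{-1/2}$, is approached at a rate of order one, and leaks at an exponentially small rate.

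We give a short, self-contained proof of this theorem. It rests on one Lyapunov inequality, the min--max principle, and an evaluation of the survival probability at time $\beta^2$. No result of semiclassical analysis or large deviation theory is used. The proof needs fewer hypotheses, and it identifies the exponent of the leakage rate, the limit of every eigenvalue and the asymptotic variance of the droplet.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ particles in $\R^d$ move according to
\begin{equation}\label{eq:system}
\dd X^i_t=-\frac1N\sum_{j=1}^N\nabla W(X^i_t-X^j_t)\,\dd t+\sqrt{2\beta^{-1}}\,\dd B^i_t\,,
\end{equation}
where the $B^i$ are independent Brownian motions and $W(x)=w(|x|)$ is attractive. If $W$ is bounded, the system has no invariant probability measure. At low temperature the particles nevertheless gather into a droplet, which survives for a very long time. Carrillo, Craig and Yao \cite[Section 3.2.2]{CCY19} asked about this behaviour for the mean-field equation, and Adams, Engel and Gvalani \cite{AEG25} established it for the particle system. The purpose of this article is to simplify the proof of their theorem.

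\subsection*{The setting: a killed diffusion in a single well}
As in \cite{AEG25}, we subtract the centre of mass and kill the process when the variance of the empirical measure reaches a fixed level $\delta^2$. What remains is a gradient diffusion in a ball, with a potential $U$. The droplet is its quasi-stationary distribution (QSD), and the two time scales are the reciprocals of the first two Dirichlet eigenvalues $\lambda_1<\lambda_2$.

\subsection*{Main result}
Here is an informal summary. The precise statements, which contain Theorems 2.2, 2.5 and 2.6 of \cite{AEG25} and hence its Theorem 1.1, are in Section~\ref{sub:results}.

\begin{thm}\label{thm:informal}
Fix $N$ and $\delta$. The centred system approaches the droplet at rate $\lambda_2$ and leaks from it at rate $\lambda_1$. As $\beta\to\infty$,
\[
\lambda_1\le e^{-\beta w(\delta)/2+o(\beta)}\,,\qquad \lambda_2\to w''(0)\,,
\]
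and the expected variance of the droplet is asymptotic to $\frac{(N-1)d}{Nw''(0)}\,\beta^{-1}$. In particular, the limit of $\lambda_2$ does not depend on $N$.
\end{thm}

The proof in \cite{AEG25} imports three asymptotic theorems: Mathieu's on exponentially small eigenvalues \cite{M95}, Simon's harmonic approximation \cite{S83}, and that of Devinatz and Friedman on the principal eigenfunction \cite{DF78}. Since Simon's theorem is set on the whole space, it is transferred to the ball by an argument with Schr\"odinger operators and norm resolvent convergence. That step can be shortened using the literature. Harmonic approximations with Dirichlet conditions are available, see \cite{BLS25} and its references. Chewi and Stromme \cite{CS24} find the low temperature limit of the Poincar\'e constant on $\R^d$ from a Lyapunov function and a local Bakry--\'Emery inequality. On these routes, the exponent of $\lambda_1$ and the behaviour of its eigenfunction still require separate theories.

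We replace all three theorems by consequences of the inequality
\[
y\cdot\nabla U(y)\ge c|y|^2\,.
\]
It makes $e^{c\beta|y|^2/4}$ a Lyapunov function, and this has two effects. First, functions of bounded energy live on the scale $\beta^{-1/2}$, so the eigenvalues can be read off from their Rayleigh quotients. Second, the process is unlikely to be killed before time $\beta^2$. By that time all higher modes have died out, while the first has hardly decayed. The principal eigenfunction therefore agrees with the survival probability up to $o(1)$, and so it tends to $1$.

The individual devices are classical, and our contribution is to combine them into a short complete proof. The passage from a Lyapunov function to a bound on the Dirichlet form is taken from \cite{BBCG08}; it also underlies \cite{CS24}, the closest precedent for Section~\ref{sec:refined}. Rescaling and cutting off near the minimum is the idea behind \cite{S83}. Bounding a small eigenvalue from below along paths of least elevation goes back to \cite{HKS89}, and bounding exit probabilities by Lyapunov functions to \cite{K67}. The spectral expansion behind parts (i) and (ii) of Theorem~\ref{thm:multiscale} is the one in \cite{AEG25}; see also \cite{LLLP12}.

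\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation, lists the standard facts we use and states the results. Section~\ref{sec:exp} proves the Lyapunov inequality and treats $\lambda_1$. Section~\ref{sec:refined} treats the remaining eigenvalues, and Section~\ref{sec:multi} the dynamics and the size of the droplet.

\section{Notation, preliminaries and main results}\label{sec:prelim}

The integer $N\ge2$ and the number $\delta>0$ are fixed and arbitrary, and $\beta\ge1$. The letter $C$ denotes constants that may depend on $W,N,d,\delta$, but not on $\beta$. All limits are taken as $\beta\to\infty$ unless stated otherwise.

\subsection{Assumptions on the potential \texorpdfstring{$W$}{W}}

\begin{ass}\label{ass:W}
We have $W(x)=w(|x|)$, where $w:\R\to\R$ is smooth and even, $w'$ is bounded, $w(0)=0$, $\kappa\coloneqq w''(0)>0$, and $w'(r)>0$ for $r>0$.
\end{ass}

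This is in force throughout, and it is implied by \cite[Assumption 2.1]{AEG25}. We do not need the conditions $w''(0)>-\min w''$ and $w(\delta)+\frac\lambda2\delta^2>0$ imposed there, in which $\lambda<0$ is the infimum of the eigenvalues of $D^2W$.

\subsection{Projected dynamics}
Identify $\Gamma_N^\perp=\{y\in(\R^d)^N:\sum_iy_i=0\}$ isometrically with $\R^n$, $n=(N-1)d$. By translation invariance, the centred configuration $Y^i_t=X^i_t-\frac1N\sum_jX^j_t$ solves
\[
\dd Y_t=-\nabla U(Y_t)\,\dd t+\sqrt{2\beta^{-1}}\,\dd B_t\,,\qquad U(y)=\frac1{2N}\sum_{i,j=1}^Nw(|y_i-y_j|)\,,
\]
where $B$ is a standard Brownian motion in $\R^n$. The empirical measure $\mu^{(N),y}=\frac1N\sum_i\delta_{y_i}$ has mean zero and variance $|y|^2/N$. Accordingly we put
\[
R=\sqrt N\delta\,,\qquad D=\{y:|y|<R\}\,,\qquad \tau=\inf\{t\ge0:Y_t\notin D\}\,.
\]

\subsection{The killed semigroup and its generator}
Let $L=\beta^{-1}\Delta-\nabla U\cdot\nabla$, and let $p=Z^{-1}e^{-\beta U}\dd y$ be the Gibbs probability measure on $D$. We write $\|\cdot\|$ for the norm of $L^2(p)$, and set
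\[
\cE(f)=\beta^{-1}\int_D|\nabla f|^2\,\dd p\,,\qquad P_tf(y)=\E_y\big[f(Y_t)\mathbf 1_{t<\tau}\big]\quad(y\in\bar D)\,.
\]
We use the following standard facts, all of which concern a fixed $\beta$; see \cite[Chapter 6]{E10} and \cite{LLLP12}. The operator $-L$ with Dirichlet conditions has an orthonormal basis of eigenfunctions $e_k\in C^\infty(\bar D)$, with eigenvalues $0<\lambda_1<\lambda_2\le\cdots$ and with $e_1>0$ in $D$. The min--max principle holds:
\begin{equation}\label{eq:minmax}
\lambda_k=\min_{\substack{F\subset H^1_0(D)\\ \dim F=k}}\ \max_{f\in F\setminus\{0\}}\frac{\cE(f)}{\|f\|^2}\,.
\end{equation}
Finally, $P_t$ is a contraction of $L^2(p)$ and $P_te_k=e^{-\lambda_kt}e_k$ on $\bar D$. Thus the projection $\Q f=f-(\int fe_1\,\dd p)\,e_1$ satisfies
\begin{equation}\label{eq:decay}
\|P_t\Q f\|\le e^{-\lambda_2t}\|f\|\,.
\end{equation}

\subsection{The cemetery state and the quasi-stationary distribution}
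Let $D_\star=D\cup\{\star\}$ carry the metric
\[
d_\star(y,\star)=R-|y|\,,\qquad d_\star(y,y')=\min\{|y-y'|,\,2R-|y|-|y'|\}\,.
\]
Put $\hat Y_t=Y_t$ for $t<\tau$ and $\hat Y_t=\star$ for $t\ge\tau$, and let $\rho^\nu_t$ be the law of $\hat Y_t$ when $Y_0\sim\nu$. For two measures $\rho,\sigma$ of mass one on $D_\star$, possibly signed, $\|\rho-\sigma\|_{\rm TV}$ and $W_1(\rho,\sigma)$ are the suprema of $|\int f\,\dd(\rho-\sigma)|$ over indicator functions and over $1$-Lipschitz functions $f$, respectively.

The QSD and a convenient multiple of the principal eigenfunction are
\[
q=\frac{e_1\,p}{\int e_1\,\dd p}\,,\qquad \gamma=e_1\int e_1\,\dd p\,.
\]
The droplet is the random measure $\mu^{(N),Y}$ with $Y\sim q$.

\subsection{Statement of the main results}\label{sub:results}

\begin{thm}[The leakage rate]\label{thm:exp}
With $h=\min_{\partial D}U$,
\[
\lim_{\beta\to\infty}\beta^{-1}\ln\lambda_1=-h\le-\tfrac12w(\delta)\,.
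\]
\end{thm}

Since $\lambda<0$, this implies the upper bound $-\frac12(w(\delta)+\frac\lambda2\delta^2)$ of \cite[Theorem 2.2]{AEG25}. The rest of that theorem, together with \cite[Theorem 2.5]{AEG25}, is contained in the next one.

\begin{thm}[Limits of the eigenvalues]\label{thm:refined}
Let $E_1\le E_2\le\cdots$ list the numbers $\kappa(m_1+\dots+m_n)$, $m\in\N_0^n$, with multiplicity. Then $\lambda_k\to E_k$ for every $k$. In particular $\lambda_1\to0$, $\lambda_2\to w''(0)$, and $\beta^{-1}\ln\lambda_k\to0$ for all $k\ge2$.
\end{thm}

\begin{thm}[The two time scales and the droplet]\label{thm:multiscale}
For a probability measure $\nu$ on $\bar D$ and $t\ge0$, set
\[
\alpha=\int\gamma\,\dd\nu\,,\qquad \sigma_t=\alpha e^{-\lambda_1t}q+(1-\alpha e^{-\lambda_1t})\,\delta_\star\,.
\]
\begin{enumerate}[\normalfont(i)]
\item For every bounded measurable $f$ on $D_\star$,
\begin{equation}\label{eq:identity}
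\int f\,\dd(\rho^\nu_t-\sigma_t)=\int P_t\Q\big(f-f(\star)\big)\,\dd\nu\,.
\end{equation}
\item If $\nu\ll p$, then
\[
\|\rho^\nu_t-\sigma_t\|_{\rm TV}\le e^{-\lambda_2t}\Big\|\frac{\dd\nu}{\dd p}\Big\|\,,\qquad
W_1(\rho^\nu_t,\sigma_t)\le\sqrt N\delta\,e^{-\lambda_2t}\Big\|\frac{\dd\nu}{\dd p}\Big\|\,.
\]
\item We have $\sup_D\gamma\to1$, and $\gamma\to1$ uniformly on compact subsets of $D$. Hence $\alpha\to1$ for every fixed $\nu$ with $\nu(\partial D)=0$, and in particular for every fixed $\nu\ll p$.
\item If $Y\sim q$, then
\[
\lim_{\beta\to\infty}\beta\,\E\Big[\int_{\R^d}|x|^2\,\dd\mu^{(N),Y}\Big]=\frac{(N-1)d}{Nw''(0)}\,.
\]
\end{enumerate}
\end{thm}

The condition $\nu(\partial D)=0$ in (iii) is necessary, because $\gamma$ vanishes on $\partial D$. Part (iv) shows that the bound $\beta^{-1}$ in the informal Theorem 1.1 of \cite{AEG25} is to be read up to a constant, as it is in their Theorem 2.6.

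\begin{cor}\label{cor:window}
Fix $\nu$ with $\nu(\partial D)=0$. If $t_\beta/\beta\to\infty$ and $\lambda_1t_\beta\to0$, then $\|\rho^\nu_{t_\beta}-q\|_{\rm TV}\to0$.
\end{cor}

In \cite[Corollary 2.7]{AEG25} the first condition is replaced by $\lambda_2t_\beta\to\infty$. For fixed $\nu$ this is not sufficient; see Remark~\ref{rmk:window}.

\section{Proof of Theorem~\ref{thm:exp}}\label{sec:exp}

The first lemma contains all that we need to know about the interaction.

\begin{lemma}\label{lem:U}
There is $c>0$ such that
\begin{enumerate}[\normalfont(a)]
\item $U(y)=\frac\kappa2|y|^2+O(|y|^4)$ as $y\to0$;
\item $y\cdot\nabla U(y)\ge c|y|^2$ on $\bar D$, so that $U$ increases along rays and $U(y)\ge\frac c2|y|^2$ there;
\item $h\ge\frac12w(\delta)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r_{ij}=|y_i-y_j|$. Since $\sum_jy_j=0$,
\begin{equation}\label{eq:pairs}
\frac1N\sum_jr_{ij}^2=|y_i|^2+\frac{|y|^2}N\,,\qquad \frac1{2N}\sum_{i,j}r_{ij}^2=|y|^2\,.
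\end{equation}
The second identity and $w(r)=\frac\kappa2r^2+O(r^4)$ give (a). It also gives (b), with $c=\inf_{0<r\le2R}w'(r)/r>0$, because $y\cdot\nabla U=\frac1{2N}\sum_{i,j}r_{ij}w'(r_{ij})$. If $|y|=R$, the first identity shows that for every $i$ there is a $j$ with $r_{ij}\ge\delta$. So at least $N$ terms of the sum defining $U$ are at least $w(\delta)$, which proves (c).
\end{proof}

\begin{lemma}\label{lem:lyap}
For all $f\in H^1_0(D)$, $y\in\bar D$ and $t\ge0$,
\begin{align}
\beta\int_D|y|^2f^2\,\dd p&\le C\big(\cE(f)+\|f\|^2\big)\,,\label{eq:tight}\\
\bP_y(\tau\le t)&\le\big(e^{c\beta|y|^2/4}+Ct\big)\,e^{-c\beta R^2/4}\,.\label{eq:exit}
\end{align}
\end{lemma}

\begin{proof}
Let $s(y)=c\beta|y|^2/4$ and $\Phi=e^s$. By Lemma~\ref{lem:U}(b),
\begin{equation}\label{eq:lyap}
\frac{L\Phi}\Phi=\frac{cn}2+\frac{c^2\beta}4|y|^2-\frac{c\beta}2\,y\cdot\nabla U\le c\Big(\frac n2-s\Big)\qquad\text{on }\bar D\,.
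\end{equation}
Multiplying by $-f^2$ and integrating by parts, we get
\[
c\int\Big(s-\frac n2\Big)f^2\,\dd p\le-\int\frac{f^2}\Phi\,L\Phi\,\dd p
=\beta^{-1}\int\big(2f\nabla f\cdot\nabla s-f^2|\nabla s|^2\big)\,\dd p\le\cE(f)\,,
\]
which is \eqref{eq:tight}. Next, \eqref{eq:lyap} gives $L\Phi\le c(\frac n2-s)e^s\le C$, so It\^o's formula yields $\E_y\Phi(Y_{t\wedge\tau})\le\Phi(y)+Ct$. Since $\Phi>0$ and $\Phi=e^{c\beta R^2/4}$ on $\partial D$, \eqref{eq:exit} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
In view of Lemma~\ref{lem:U}(c), it suffices to identify the limit.

\emph{Upper bound.} The function $f=\min\{1,\beta(h-U)_+\}$ vanishes on $\partial D$. Its gradient is at most $C\beta$, and is zero where $U<h-\beta^{-1}$. For large $\beta$ we have $f=1$ and $\beta U\le C$ on $\{|y|\le\beta^{-1/2}\}$. Therefore
\begin{equation}\label{eq:upper}
\lambda_1\le\frac{\beta^{-1}\int_D|\nabla f|^2e^{-\beta U}\,\dd y}{\int_Df^2e^{-\beta U}\,\dd y}\le C\beta^{1+n/2}e^{-\beta h}\,.
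\end{equation}

\emph{Lower bound.} Choose $y^*\in\partial D$ with $U(y^*)=h$. Let $r=\beta^{-1/4}$, and let $T$ be the set of points of $D$ at distance less than $r$ from the segment $[0,y^*]$. Since $U\le h$ on the segment, $0\le U\le h+Cr$ on $T$. By \eqref{eq:tight} and \eqref{eq:upper},
\[
\int_{D\setminus T}e_1^2\,\dd p\le r^{-2}\int_D|y|^2e_1^2\,\dd p\le C\beta^{-1/2}\le\tfrac12
\]
for large $\beta$. Every chord of the convex set $T$ parallel to $y^*$ has length at most $2R$ and has an endpoint on $\partial D$, where $e_1=0$. The Cauchy--Schwarz inequality on each chord thus gives $\int_Te_1^2\,\dd y\le4R^2\int_T|\nabla e_1|^2\,\dd y$. Hence
\[
\frac12\le\int_Te_1^2\,\dd p\le\frac{4R^2}Z\int_T|\nabla e_1|^2\,\dd y\le4R^2\beta\,e^{\beta(h+Cr)}\lambda_1\,.
\]
As $r\to0$, this and \eqref{eq:upper} show that $\beta^{-1}\ln\lambda_1\to-h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:refined}}\label{sec:refined}

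The Hermite polynomials diagonalise $-\Delta+\kappa z\cdot\nabla$ in $L^2(\R^n;e^{-\kappa|z|^2/2}\dd z)$, with eigenvalues $E_k$, and $C_c^\infty(\R^n)$ is dense in the form domain of this operator \cite[Section 2.7.1]{BGL14}. So
\begin{equation}\label{eq:OU}
E_k=\inf_F\max_{g\in F\setminus\{0\}}\cR(g)\,,\qquad \cR(g)=\frac{\int|\nabla g|^2e^{-\kappa|z|^2/2}\,\dd z}{\int g^2e^{-\kappa|z|^2/2}\,\dd z}\,,
\end{equation}
where $F$ runs over the $k$-dimensional spaces of compactly supported Lipschitz functions.

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Fix $M>0$. By Lemma~\ref{lem:U}(a), $\beta U(z/\sqrt\beta)\to\frac\kappa2|z|^2$ uniformly on $\{|z|\le M\}$. For a non-zero Lipschitz function $g$ supported in this ball, put $g_\beta(y)=g(\sqrt\beta y)$. Then $g_\beta\in H^1_0(D)$ for large $\beta$, and
\begin{equation}\label{eq:rescale}
\frac{\cE(g_\beta)}{\|g_\beta\|^2}=\frac{\int|\nabla g|^2e^{-\beta U(z/\sqrt\beta)}\,\dd z}{\int g^2e^{-\beta U(z/\sqrt\beta)}\,\dd z}=(1+o(1))\,\cR(g)\,,
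\end{equation}
with $o(1)$ independent of $g$. As $M$ is arbitrary, \eqref{eq:minmax} and \eqref{eq:OU} give $\limsup\lambda_k\le E_k$.

For the converse, let $f\in\operatorname{span}(e_1,\dots,e_k)$ with $\|f\|=1$, so that $\cE(f)\le\lambda_k$. We have just seen that $\lambda_k$ is bounded for large $\beta$. So \eqref{eq:tight} gives $\|\sqrt\beta\,|y|f\|\le C_k$, with $C_k$ independent of $f$ and $\beta$. The cut-off $\chi(y)=(1-\sqrt\beta|y|/M)_+$ satisfies $0\le\chi\le1$, $1-\chi\le\sqrt\beta|y|/M$ and $|\nabla\chi|\le\sqrt\beta/M$. By the triangle inequality,
\[
\|\chi f\|\ge1-\frac{C_k}M\,,\qquad \cE(\chi f)^{1/2}\le\lambda_k^{1/2}+\frac1M\,.
\]
If $M>C_k$, the functions $\chi f$ therefore span a $k$-dimensional space. All its non-zero elements have the form $g_\beta$ above, so \eqref{eq:OU} and \eqref{eq:rescale} give
\[
E_k^{1/2}\le(1+o(1))\,\frac{\lambda_k^{1/2}+1/M}{1-C_k/M}\,.
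\]
Letting $\beta\to\infty$ and then $M\to\infty$, we obtain $\liminf\lambda_k\ge E_k$. The remaining assertions follow from $E_1=0$ and $E_k\ge E_2=\kappa$ for $k\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:multiscale}}\label{sec:multi}

We need a pointwise version of \eqref{eq:decay}. A very crude one will do.

\begin{lemma}\label{lem:sup}
For bounded measurable $g$ on $D$ and $t\ge1$,
\[
\sup_{\bar D}|P_t\Q g|\le e^{C\beta-\lambda_2(t-1)}\|g\|\,.
\]
\end{lemma}

\begin{proof}
Let $f$ be bounded and measurable on $D$, and extend it by zero. By Girsanov's theorem, the law of $(Y_t)_{t\le1}$ under $\bP_y$ has a density with respect to that of $(y+\sqrt{2/\beta}\,B_t)_{t\le1}$, and this density has second moment at most $\exp(\frac\beta2\sup|\nabla U|^2)$. The Cauchy--Schwarz inequality gives
\[
|P_1f(y)|^2\le e^{C\beta}\,\E\big[f^2(y+\sqrt{2/\beta}\,B_1)\big]\le e^{C\beta}\Big(\frac\beta{4\pi}\Big)^{n/2}\int_Df^2\,\dd y\le e^{C'\beta}\|f\|^2\,,
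\]
where the last step uses $\dd y=Ze^{\beta U}\dd p$ and $Z\le|D|$. Now take $f=P_{t-1}\Q g$ and apply \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiscale}]
(i) Let $g=f-f(\star)$ on $D$. Then $\int f\,\dd\rho^\nu_t=f(\star)+\int P_tg\,\dd\nu$. The definitions of $q$ and $\gamma$ give $g=(\int g\,\dd q)\,\gamma+\Q g$, so
\begin{equation}\label{eq:split}
P_tg=e^{-\lambda_1t}\Big(\int g\,\dd q\Big)\gamma+P_t\Q g\qquad\text{on }\bar D\,.
\end{equation}
Integrating against $\nu$ proves \eqref{eq:identity}.

\medskip
(ii) By \eqref{eq:decay}, the right-hand side of \eqref{eq:identity} is at most $e^{-\lambda_2t}\|g\|\,\|\dd\nu/\dd p\|$ in absolute value. If $f$ is an indicator function, then $|g|\le1$. If $f$ is $1$-Lipschitz, then $|g|\le d_\star(\cdot,\star)\le R$.

\medskip
(iii) Take $g=1$ and $t=\beta^2$ in \eqref{eq:split}. By Lemma~\ref{lem:sup},
\[
\sup_{y\in D}\Big|e^{-\lambda_1\beta^2}\gamma(y)-\bP_y(\tau>\beta^2)\Big|\le e^{C\beta-\lambda_2(\beta^2-1)}\,.
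\]
The right-hand side tends to $0$ because $\lambda_2\to\kappa>0$, and $\lambda_1\beta^2\to0$ by \eqref{eq:upper}. Hence
\[
\gamma(y)=\bP_y(\tau>\beta^2)+o(1)\qquad\text{uniformly in }y\in D\,.
\]
This probability is at most $1$, and by \eqref{eq:exit} it tends to $1$ uniformly on compact subsets of $D$. That proves the claims about $\gamma$, and bounded convergence gives $\alpha\to\nu(D)$.

\medskip
(iv) The measure $q$ has density proportional to $\gamma e^{-\beta U}$. Substituting $y=z/\sqrt\beta$, we get
\[
\beta\,\E\Big[\int|x|^2\,\dd\mu^{(N),Y}\Big]=\frac\beta N\int|y|^2\,\dd q=\frac1N\,\frac{\int|z|^2u_\beta(z)\,\dd z}{\int u_\beta(z)\,\dd z}\,,
\]
where $u_\beta(z)=(\mathbf 1_D\,\gamma\,e^{-\beta U})(z/\sqrt\beta)$. By (iii) and Lemma~\ref{lem:U}, $u_\beta(z)\to e^{-\kappa|z|^2/2}$ pointwise, and $0\le u_\beta(z)\le2e^{-c|z|^2/2}$ for large $\beta$. By dominated convergence the limit is $n/(N\kappa)$.
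\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
By \eqref{eq:identity} and Lemma~\ref{lem:sup}, for $t\ge1$,
\[
\|\rho^\nu_t-q\|_{\rm TV}\le e^{C\beta-\lambda_2(t-1)}+|1-\alpha e^{-\lambda_1t}|\,.
\]
Both terms tend to $0$ at $t=t_\beta$.
\end{proof}

\begin{rmk}\label{rmk:window}
The condition $t_\beta/\beta\to\infty$ is chosen for simplicity, but it cannot be weakened to $t_\beta\to\infty$. Let $\nu$ be uniform on $\{R/3\le|y|\le R/2\}$, and let $A$ be a Lipschitz constant of $\nabla U$ on $\bar D$. Comparing $Y$ with the gradient flow by Gr\"onwall's inequality gives
\[
|Y_t|\ge e^{-At}R/3-e^{At}\sqrt{2/\beta}\,\sup_{u\le t}|B_u|\qquad\text{on }\{t<\tau\}\,.
\]
For $t_\beta=\ln\ln\beta$, the $\rho^\nu_{t_\beta}$-mass of $\{|y|<\beta^{-1/4}\}$ therefore tends to $0$, whereas its $q$-mass tends to $1$ by Theorem~\ref{thm:multiscale}(iv). This is consistent with Theorem~\ref{thm:multiscale}(ii), since $\|\dd\nu/\dd p\|$ grows exponentially in $\beta$.
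\end{rmk}

\end{document}
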